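\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\bu}{\bar{u}}
\newcommand{\bv}{\bar{v}}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{\mathcal{O}}

\title{\bf A maximum principle proof of the selection of\\ $\Z^2$-periodic entropy solutions\\ and viscosity solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A periodic scalar conservation law, or the associated Hamilton-Jacobi equation, may have many $\Z^2$-periodic solutions, while its Lax-Friedrichs discretization has just one. Kohei Soga \cite{Soga} found the limit of this difference solution under hyperbolic scaling, when the Aubry-Mather set consists of finitely many hyperbolic periodic orbits. His proof rests on the law of large numbers for controlled random walks. It assumes a Lipschitz bound on the difference solutions, whose validity he left open. We give a short proof of his theorem by applying the discrete maximum principle to two explicit test functions. The proof uses no probability and does not need the Lipschitz assumption.
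\end{abstract}

\section{Introduction}

This paper concerns periodic solutions of the one-dimensional equations
\begin{align}
&u_t+H(x,t,c+u)_x=0,\label{CL}\\
&v_t+H(x,t,c+v_x)=h(c),\label{HJ}
\end{align}
where $c$ is a real parameter. Write $\T=\R/\Z$, and let $L(x,t,\xi)=\sup_p\{\xi p-H(x,t,p)\}$. The hypotheses on $H$ are those of \cite{Soga}:
\begin{itemize}
\item[(H1)] $H\in C^2(\T^2\times\R)$;
\item[(H2)] $H_{pp}>0$;
\item[(H3)] $H(x,t,p)/|p|\to+\infty$ as $|p|\to\infty$;
\item[(H4)] $|L_x|\le\alpha(|L|+1)$ for some constant $\alpha>0$.
\end{itemize}
The number $h(c)$ is the effective Hamiltonian, the only constant for which (\ref{HJ}) has a $\Z^2$-periodic viscosity solution $\bv$. The derivatives $\bu=\bv_x$ of these solutions are the $\Z^2$-periodic entropy solutions of (\ref{CL}) with mean zero in $x$. There may be many of them for a single $c$; see \cite{Bernard,E}.

An approximate equation often has just one periodic solution, and one can then ask which exact solution it approaches. For the vanishing viscosity method this was studied by Jauslin, Kreiss and Moser \cite{JKM} and by Bessi \cite{Bessi}, and in higher dimensions in \cite{AIPS,GS}. For the discounted approximation, convergence was proved in \cite{DFIZ}.

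The approximation considered here is the Lax-Friedrichs scheme. For (\ref{HJ}) it reads
\begin{equation}\label{scheme}
\frac{v^{k+1}_m-\frac12(v^k_{m-1}+v^k_{m+1})}{\dt}
+H\Big(x_m,t_k,c+\frac{v^k_{m+1}-v^k_{m-1}}{2\dx}\Big)=h_\Delta(c),
\end{equation}
and the quotients $u^k_m=(v^k_{m+1}-v^k_{m-1})/(2\dx)$ solve the Lax-Friedrichs scheme for (\ref{CL}). If $\lambda=\dt/\dx$ is below a stability threshold $\lambda_1$, then (\ref{scheme}) has a periodic solution for exactly one constant $h_\Delta(c)$, and this solution is unique up to constants \cite{Soga3}. Let $\bv_\Delta$ be its interpolation and $\bu_\Delta=(\bv_\Delta)_x$. Soga \cite{Soga} posed the following question.

\medskip
\noindent{\bf Selection problem.} {\it Let $\Delta=(\dx,\dt)\to0$ with $\lambda$ fixed. Do the whole families $\bv_\Delta$ and $\bu_\Delta$ converge, and to which solutions?}
\medskip

\noindent He answered it under three assumptions (A1)--(A3) on the Hamiltonian dynamics and a fourth assumption (A4) on the regularity of the difference solutions. Our purpose is to give a simpler proof of his theorem. Its features are these:
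\begin{itemize}
\item[(1)] The main estimate comes from following the maximum of one grid function through one period.
\item[(2)] All the values of $c$ in question are treated at once.
\item[(3)] Assumption (A4) is not used.
\end{itemize}

\section{Result}

Functions on $\T^2$ are regarded as $\Z^2$-periodic functions on $\R^2$. A backward characteristic of $\bv$ is a curve $\kappa$ on $(-\infty,t]$ along which $\kappa'=H_p(\kappa,s,c+\bu(\kappa,s))$. As $s\to-\infty$ it approaches a characteristic defined on all of $\R$. These limit curves, taken over all periodic solutions with parameter $c$, sweep out the Aubry-Mather set $\mathcal{M}^{(c)}\subset\T^2$; see \cite{E} and \cite[Section 2]{Soga}. We fix $\lambda\in(0,\lambda_1)$ and make the first three assumptions of \cite{Soga}.

\begin{itemize}
\item[(A1)] {\it For every $c\in[c_0,c_1]$, the set $\mathcal{M}^{(c)}$ is formed by the same distinct hyperbolic periodic orbits $\gamma_1,\dots,\gamma_I$, of rotation number $\ell/q$.}
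\end{itemize}
Thus $\gamma_i(t+q)=\gamma_i(t)+\ell$. We identify $\gamma_i$ with its graph in $\R^2$, and write $\cO$ for the union of all $\Z^2$-translates of $\gamma_1,\dots,\gamma_I$.
\begin{itemize}
\item[(A2)] {\it For $c=c_0$ and $c=c_1$, the graph of $c+\bu$ is respectively the lower and the upper separatrix formed by the $C^1$ stable and unstable manifolds of these orbits.}
\end{itemize}
We denote these two functions $c+\bu$ by $P^-$ and $P^+$. Spelled out, (A2) says that $P^\pm$ are continuous, that $P^-\le P^+$ with equality exactly on $\cO$, and that the two graphs together make up the stable and unstable manifolds of the orbits. The means of $P^-$ and $P^+$ in $x$ are $c_0$ and $c_1$.

For small $\delta>0$ let $U^i(\delta)=\{(x,t)\in\R^2: |x-\gamma_i(t)|\le\delta\}$. Let $\mathcal{U}^i_{loc}(\delta)$ be the local unstable manifold of $\gamma_i$ over this tube, and let $\zeta^i$ be its $C^2$ generating function. This means that $\mathcal{U}^i_{loc}(\delta)$ is the graph of $\zeta^i_x$ and that $\zeta^i$ solves
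\begin{equation}\label{HJ0}
w_t+H(x,t,w_x)=0.
\end{equation}
The equation fixes the dependence of $\zeta^i$ on $t$. Up to a linear function, which is irrelevant below, this is the choice made in \cite[Section 4]{Soga}.
\begin{itemize}
\item[(A3)] {\it Among the numbers
$$\Gamma^i:=\int_0^q(\zeta^i_{xx}-\lambda^2\zeta^i_{tt})(\gamma_i(s),s)\,ds,\qquad i=1,\dots,I,$$
one, $\Gamma^{i^\ast}$, is strictly smaller than the others.}
\end{itemize}

The limit is described by the Peierls barrier
$$h^{(c)}_p(x,t;y,\tau):=\liminf_{T\in\N,\,T\to\infty}\ \inf_\kappa\int_t^{\tau+T}\{L(\kappa(s),s,\kappa'(s))-c\kappa'(s)+h(c)\}\,ds,$$
where $\kappa$ runs over the absolutely continuous curves in $\T$ with $\kappa(t)=x$ and $\kappa(\tau+T)=y$.

\begin{Thm}\label{main}
Assume (A1)--(A3), let $c\in(c_0,c_1)$, and normalize $\bv_\Delta$ by $\bv_\Delta(\gamma_{i^\ast}(0),0)=0$. Put $\bv^\ast:=h^{(c)}_p(\gamma_{i^\ast}(0),0;\cdot,\cdot)$ and $\bu^\ast:=\bv^\ast_x$. The following hold as $\Delta\to0$ with $\dt/\dx=\lambda$.
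\begin{enumerate}
\item[(1)] $\bv_\Delta\to\bv^\ast$ uniformly.
\item[(2)] $\bu_\Delta\to\bu^\ast$ almost everywhere, and $\sup_t\|\bu_\Delta(\cdot,t)-\bu^\ast(\cdot,t)\|_{L^1(\T)}\to0$. The graph of $c+\bu^\ast$ contains $\mathcal{U}^i_{loc}(\delta)$ for some $\delta>0$ if and only if $i=i^\ast$. No other $\Z^2$-periodic entropy solution with this $c$ has this property.
\item[(3)] $\displaystyle h_\Delta(c)=h(c)-\frac{\Gamma^{i^\ast}}{2\lambda q}\dx+o(\dx)$.
\end{enumerate}
\end{Thm}

Parts (1) and (2) are Theorem 2.1 of \cite{Soga}, and (3) is implicit in its proof. That theorem also assumes (A4): $\bu_\Delta$ satisfies a discrete Lipschitz bound, uniform in $\Delta$, near any orbit whose local unstable manifold lies in the graph of the limit. We do not prove this bound; we show that the theorem holds without it.

Let us compare the two proofs. We keep the plan of \cite{Soga}, which follows \cite{Bessi}: bound $h(c)-h_\Delta(c)$ from above at one orbit and from below at another. The truncation error of the scheme and the notion of transition points are also taken from there. In \cite{Soga} the bounds come from a stochastic Lax-Oleinik formula, a gluing of the difference solution to a smooth function, and variance estimates for inhomogeneous random walks. The variance estimates are where (A4) enters. The selection is then proved in three cases on a subinterval of $(c_0,c_1)$ and extended by monotonicity in $c$. Proposition \ref{key} below replaces all of these steps. We also identify the limit without constructing solutions with prescribed shocks or summing actions along heteroclinic chains.

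Touching the solution of a monotone scheme with a smooth function is the classical device of Barles and Souganidis \cite{BS}. We use it at the order $\dx$. The closest argument known to us is that of Mitake, Ni and Tran \cite[Section 2]{MNT}, for a stationary viscous equation with Hamiltonian $|p|^2-V(x)$. They obtain two-sided bounds at a well of $V$ by touching the approximate solution with multiples of its limit. For our general $H$, the role of these multiples is played by combinations of the generating functions of the stable and unstable manifolds. That convex combinations of solutions are subsolutions is a familiar tool of weak KAM theory \cite{Fathi}.

\section{Preliminaries}

This section collects the general facts that we quote, and describes the solutions near the periodic orbits.

\subsection{$\Z^2$-periodic viscosity solution}

Given a $\Z^2$-periodic viscosity solution $\bv$ of (\ref{HJ}), we always write
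$$W(x,t):=cx+\bv(x,t)-h(c)t.$$
Then $W$ is a viscosity solution of (\ref{HJ0}) and $W_x=c+\bu$. We use three standard facts. For the first two see \cite{Bernard,CS,Fathi}, and for the third see \cite{CIS,Bernard2}.
\begin{itemize}
\item[(V1)] $\bv$ is Lipschitz. There is $M>0$ such that $\bu(y,t)-\bu(x,t)\le M(y-x)$ whenever $x<y$ and both derivatives exist.
\item[(V2)] For every absolutely continuous curve $\kappa$ and all $s<t$,
$$W(\kappa(t),t)-W(\kappa(s),s)\le\int_s^tL(\kappa(\tau),\tau,\kappa'(\tau))\,d\tau.$$
Suppose that $W_x(x,t)$ exists, and let $(\kappa,p)$ be the Hamiltonian trajectory that equals $(x,W_x(x,t))$ at time $t$. Then equality holds above, and $W_x(\kappa(s),s)=p(s)$ for all $s\le t$. This $\kappa$ is the backward characteristic from $(x,t)$.
\item[(V3)] For each $(x,t)$, the function $h^{(c)}_p(x,t;\cdot,\cdot)$ is a $\Z^2$-periodic viscosity solution of (\ref{HJ}).
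\end{itemize}

\subsection{Discretization}

Let $\dx=1/(2N)$ and $\dt=1/(2K)$ with integers $1\le N\le K$, and put $x_m=m\dx$, $t_k=k\dt$. The unknowns $v^k_m$ of (\ref{scheme}) live on the grid of points $(x_m,t_k)$ with $m+k$ odd. They are called $\Z^2$-periodic if $v^k_{m+2N}=v^{k+2K}_m=v^k_m$. With
$$D_tv^{k+1}_m:=\frac{v^{k+1}_m-\frac12(v^k_{m-1}+v^k_{m+1})}{\dt},\qquad D_xv^k_{m+1}:=\frac{v^k_{m+1}-v^k_{m-1}}{2\dx},$$
the scheme is $D_tv^{k+1}_m+H(x_m,t_k,c+D_xv^k_{m+1})=h_\Delta(c)$.

For a periodic solution $\bv^k_m$ put $\bu^k_m:=D_x\bv^k_{m+1}$. On the cell $[x_{m-1},x_{m+1})\times[t_k,t_{k+1})$, where $m+k$ is even, set
$$\bu_\Delta(x,t):=\bu^k_m,\qquad \bv_\Delta(x,t):=\bv^k_{m-1}+(x-x_{m-1})\bu^k_m.$$
The following existence and stability result defines $\lambda_1$. It is the starting point of \cite{Soga} as well, and it does not involve (A1)--(A3).

\begin{Prop}[\cite{Soga3}]\label{stability}
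There is $\lambda_1>0$ such that the following hold for $c\in[c_0,c_1]$, fixed $\lambda\in(0,\lambda_1)$ and small $\dx$.
\begin{enumerate}
\item[(1)] The scheme (\ref{scheme}) has a $\Z^2$-periodic solution $\bv^k_m$ for exactly one number $h_\Delta(c)$, and this solution is unique up to constants.
\item[(2)] With $M$ independent of $\Delta$,
$$\bu^k_{m+2}-\bu^k_m\le 2M\dx,\qquad |H_p(x_m,t_k,c+\bu^k_m)|\le\lambda_1^{-1}.$$
\item[(3)] Every sequence $\Delta\to0$ has a subsequence along which $\bv_\Delta$, after the addition of constants, converges uniformly to a $\Z^2$-periodic viscosity solution of (\ref{HJ}).
\end{enumerate}
\end{Prop}

The convergence of the derivatives is also known from \cite{Soga3}. We include a short proof.

\begin{Lemma}\label{derivative}
Suppose that $\bv_\Delta$ converges uniformly to a solution $\bv$ along a sequence $\Delta\to0$. Then $\bu_\Delta\to\bu$ wherever $\bv_x$ exists, and $\sup_t\|\bu_\Delta(\cdot,t)-\bu(\cdot,t)\|_{L^1(\T)}\to0$.
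\end{Lemma}

\begin{proof}
Fix $t$ and omit it from the notation. Take $M$ large enough for both (V1) and Proposition \ref{stability}. For $x<y$ we have $\bu_\Delta(y)-\bu_\Delta(x)\le M(y-x+2\dx)$. Averaging over an interval of length $r$ on either side of $x$ gives
$$\frac{\bv(x+r)-\bv(x)}{r}-\omega\le\bu_\Delta(x)\le\frac{\bv(x)-\bv(x-r)}{r}+\omega,$$
where $\omega:=M(r+2\dx)+\frac2r\sup|\bv_\Delta-\bv|$. By (V1), $\bu(x)$ lies between the same bounds for almost every $x$. Both difference quotients have mean zero, so $\|\bu_\Delta-\bu\|_{L^1(\T)}\le2\omega$. Both claims follow on letting $\Delta\to0$ and then $r\to0$.
\end{proof}

\subsection{Structure of $\Z^2$-periodic solution}

A function on $U^i(\delta)$ will be called {\it periodic} if it is invariant under $(x,t)\mapsto(x+\ell,t+q)$. The next lemma records the usual phase portrait near a hyperbolic minimizing orbit; compare \cite{GS}.

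\begin{Lemma}\label{manifolds}
For small $\delta$, the local stable manifold of $\gamma_i$ is the graph of $\eta^i_x$, where $\eta^i$ is a $C^2$ solution of (\ref{HJ0}) on $U^i(\delta)$. The gradients of $\zeta^i$ and $\eta^i$ are periodic, and
\begin{equation}\label{branches}
(\zeta^i_x,\eta^i_x)=
\begin{cases}(P^+,P^-)&\text{for }x\ge\gamma_i(t),\\ (P^-,P^+)&\text{for }x\le\gamma_i(t).\end{cases}
\end{equation}
\end{Lemma}

\begin{proof}
Let $(X(t),Y(t))$ be a nonzero solution of the linearized Hamiltonian system along $\gamma_i$ that is tangent to the stable manifold. By (A2), no other trajectory on this manifold meets the curve $x=\gamma_i(t)$. Hence $X$ does not change sign. At a zero of $X$ we would have $X'=H_{pp}Y\ne0$, so $X$ has no zero. The local stable manifold is therefore the graph of a periodic $C^1$ function $Q$. Its invariance means that $Q_t+H(x,t,Q)_x=0$, and we let $\eta^i$ be a primitive of the closed form $Q\,dx-H(x,t,Q)\,dt$. The gradient of $\zeta^i$ is periodic because $\zeta^i_x$ is periodic and (\ref{HJ0}) holds.

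On each side of $\gamma_i$, (A2) shows that one of the two local manifolds is the graph of $P^+$ and the other is the graph of $P^-$. Since $H_{pp}>0$, the velocity on the upper graph exceeds the velocity on the lower graph. So the unstable one is the upper graph on the right of $\gamma_i$ and the lower graph on the left.
\end{proof}

\begin{Lemma}\label{structure}
Let $\bv$ be a $\Z^2$-periodic viscosity solution with $c\in[c_0,c_1]$.
\begin{enumerate}
\item[(1)] Wherever $W_x$ exists, it equals $P^-$ or $P^+$.
\item[(2)] $W_x$ exists on each $\gamma_i$, and $\gamma_i$ is the backward characteristic from each of its points.
\item[(3)] $W-\zeta^i$ is constant on $\gamma_i$, and this constant is its maximum on $U^i(\delta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By (A1), the backward characteristic from such a point approaches a translate of some $\gamma_i$. Both curves have bounded second derivatives, so their velocities and momenta approach each other too. The trajectory in (V2) thus lies on an unstable manifold, and (A2) applies.

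(2) The function $W(\cdot,t)$ is Lipschitz. Its derivative lies almost everywhere between $P^-$ and $P^+$, which are continuous and agree at $\gamma_i(t)$. Hence $W_x(\gamma_i(t),t)$ exists and equals this common value, the momentum of the orbit.

(3) Along $\gamma_i$ we have $\frac{d}{dt}\zeta^i=\zeta^i_x\gamma_i'-H=L$. By the equality in (V2), $W-\zeta^i$ is constant there. By (1) and (\ref{branches}), $(W-\zeta^i)_x$ is almost everywhere nonpositive on the right of $\gamma_i(t)$ and nonnegative on the left.
\end{proof}

\section{Proof of result}

The idea is as follows. For a $C^2$ function $\phi$ put $\phi^k_m=\phi(x_m,t_k)$ and $A=\phi_{xx}-\lambda^2\phi_{tt}$. Taylor's formula at $(x_m,t_k)$ gives
\begin{equation}\label{taylor}
D_t\phi^{k+1}_m+H(x_m,t_k,D_x\phi^k_{m+1})=\phi_t+H(x_m,t_k,\phi_x)-\frac{\dx}{2\lambda}A+o(\dx),
\end{equation}
where the derivatives on the right are taken at $(x_m,t_k)$. We apply this to
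$$\phi=\zeta^i\pm(\zeta^i-\eta^i)^2.$$
The upper sign gives a supersolution of (\ref{HJ0}) that touches every $W$ from above along $\gamma_i$. The lower sign gives a subsolution, which touches $W$ from below if $W_x=\zeta^i_x$ near $\gamma_i$. For both signs the integral of $A$ over one period of $\gamma_i$ is $\Gamma^i$. The maximum principle turns these two contacts into upper and lower bounds for $h(c)-h_\Delta(c)$.

As in \cite{Soga}, we say that $\bv$ has {\it transition points at $\gamma_i$} if the graph of $c+\bu$ contains $\mathcal{U}^i_{loc}(\delta)$ for some $\delta>0$, that is, if $W_x=\zeta^i_x$ on $U^i(\delta)$. We first show how such orbits determine a solution.

Fix a solution $\bv$ and a time $t$. If $(x,t)\notin\cO$ and $W_x(x,t)$ exists, we call $x$ an {\it upper} or a {\it lower} point according as $W_x(x,t)$ equals $P^+(x,t)$ or $P^-(x,t)$. By Lemma \ref{structure}, almost every $x$ is one or the other.

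\begin{Lemma}\label{switch}
Let $x<y$, with $x$ a lower point and $y$ an upper point at time $t$. Then there is $z\in(x,y)$ such that $(z,t)$ lies on a translate of an orbit $\gamma_j$ at which $\bv$ has transition points.
\end{Lemma}

\begin{proof}
Let $z$ be the infimum of the upper points to the right of $x$. Arbitrarily close to $z$ there are a lower point $x'\le z$ and an upper point $y'\ge z$. By (V1), $P^+(y',t)-P^-(x',t)\le M(y'-x')$. Hence $P^+(z,t)=P^-(z,t)$, so $(z,t)\in\cO$ and $x<z<y$.

This argument shows that a point of $\cO$ separates any lower point from any upper point to its right. Now upper points accumulate at $z$ from the right, and $z$ is isolated in the section of $\cO$ at time $t$. So there are no lower points just to the right of $z$. By the choice of $z$, there are no upper points just to its left.

After an integer translation, $z=\gamma_j(t)$ for some $j$. By (\ref{branches}), $W_x(\cdot,t)=\zeta^j_x(\cdot,t)$ almost everywhere, and hence everywhere, on a small interval around $z$. The backward characteristics from this interval run on the local unstable manifold. They cover a neighborhood of $\gamma_j$ in $\R\times[t-q,t]$, and $W_x=\zeta^j_x$ along them by (V2). By periodicity, this equality holds on a tube $U^j(\delta)$.
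\end{proof}

Part (2) of the next statement is Proposition 4.1 of \cite{Soga}, with a different proof.

\begin{Prop}\label{peierls}
Let $\bv$ be a $\Z^2$-periodic viscosity solution with $c\in(c_0,c_1)$.
\begin{enumerate}
\item[(1)] $\bv$ has transition points at some orbit.
\item[(2)] If $\gamma_i$ is the only such orbit, then $\bv-\bv(\gamma_i(0),0)=h^{(c)}_p(\gamma_i(0),0;\cdot,\cdot)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The mean of $W_x(\cdot,0)$ is $c$, which differs from the means of $P^-$ and $P^+$. So there are both lower and upper points. By periodicity some lower point has an upper point to its right, and Lemma \ref{switch} applies.

(2) We may assume that $\bv(\gamma_i(0),0)=0$. Put $\tilde v:=h^{(c)}_p(\gamma_i(0),0;\cdot,\cdot)$ and $d:=\tilde v-\bv$. The inequality in (V2) gives $d\ge0$. In the definition of $\tilde v(\gamma_i(\tau),\tau)$, take $\kappa=\gamma_i$ and $T\in q\N$. By Lemma \ref{structure}(2) and the equality in (V2), the integral is then $\bv(\gamma_i(\tau),\tau)$. Hence $d=0$ on $\gamma_i$ and on all its translates.

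Suppose that $d(\cdot,t)\not\equiv0$ for some $t$, and let $J$ be a component of $\{d(\cdot,t)>0\}$. This is a bounded interval, and $d(\cdot,t)$ vanishes at its ends. So there are $x<y$ in $J$, at which $\bv_x$ and $\tilde v_x$ exist, with
$$d_x(x,t)>0>d_x(y,t).$$
By (V3) and Lemma \ref{structure}(1), both $c+\bv_x$ and $c+\tilde v_x$ take their values in $\{P^-,P^+\}$. Thus $x$ is a lower point and $y$ is an upper point of $\bv$. By Lemma \ref{switch} and our hypothesis, $(z,t)$ lies on a translate of $\gamma_i$ for some $z\in J$. Then $d(z,t)=0$, a contradiction.
\end{proof}

We come to the main estimate. Set
$$\Lambda_\Delta:=\frac{2\lambda q}{\dx}\big(h(c)-h_\Delta(c)\big).$$

\begin{Prop}\label{key}
Let $c\in(c_0,c_1)$, and suppose that $\bv_\Delta$ converges uniformly to a solution $\bv$ along a sequence $\Delta\to0$. Along this sequence,
\begin{enumerate}
\item[(1)] $\limsup\Lambda_\Delta\le\Gamma^i$ for every $i$;
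\item[(2)] $\liminf\Lambda_\Delta\ge\Gamma^i$ if $\bv$ has transition points at $\gamma_i$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\sigma=1$ for (1) and $\sigma=-1$ for (2). We drop the index $i$ from $\gamma_i,\zeta^i,\eta^i$ and write $U=U^i(\delta)$.

\medskip
\noindent{\it Step 1: the test function.}
By (\ref{branches}) and (\ref{HJ0}), the gradients of $\zeta$ and $\eta$ agree on $\gamma$. In view of Lemma \ref{structure}(3), we can add constants to $\zeta$ and $\eta$ so that $W=\zeta=\eta$ on $\gamma$. The functions $W-\zeta$ and $\rho:=\zeta-\eta$ have periodic gradients and vanish on $\gamma$, so they are periodic. By (\ref{branches}), $\rho>0$ on $U\setminus\gamma$.

Choose $\delta$ so small that $\rho\le\frac12$ and $\sigma(W-\zeta)\le0$ on $U$. For $\sigma=1$ the second inequality is Lemma \ref{structure}(3). For $\sigma=-1$ it holds because $W=\zeta$ near $\gamma$. The $C^2$ function
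$$\phi:=\zeta+\sigma\rho^2$$
has three properties:
\begin{itemize}
\item[(a)] $W-\phi$ is periodic and vanishes on $\gamma$, and $\sigma(W-\phi)\le-\rho^2$ on $U$;
\item[(b)] on $\gamma$, the first and second derivatives of $\phi$ equal those of $\zeta$;
\item[(c)] $\sigma\{\phi_t+H(x,t,\phi_x)\}\ge0$ on $U$.
\end{itemize}
Property (a) is immediate, and (b) holds because $\rho$ and its gradient vanish on $\gamma$. For (c), fix $(x,t)$ and consider
$$f(\theta):=\zeta_t+\theta\rho_t+H(x,t,\zeta_x+\theta\rho_x).$$
This function is convex, and $f(0)=f(-1)=0$ since $\zeta$ and $\eta$ solve (\ref{HJ0}). So $f\le0$ on $[-1,0]$ and $f\ge0$ on $[0,\infty)$. As $\phi_t+H(x,t,\phi_x)=f(2\sigma\rho)$ and $0\le2\rho\le1$, (c) follows.

The derivatives of $\phi$ up to second order are periodic, hence uniformly continuous. So (\ref{taylor}) holds uniformly, and all the error terms below are uniform in $m$ and $k$.

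\medskip
\noindent{\it Step 2: the maximum points.}
The grid function $w^k_m:=cx_m+\bv^k_m-h(c)t_k$ satisfies
\begin{equation}\label{w}
D_tw^{k+1}_m+H(x_m,t_k,D_xw^k_{m+1})=h_\Delta(c)-h(c).
\end{equation}
At the grid points in $U$ put
$$e^k_m:=\sigma(w^k_m-\phi^k_m)=\sigma(W-\phi)(x_m,t_k)+\sigma(\bv_\Delta-\bv)(x_m,t_k),$$
and let $E^k:=\max_me^k_m$. The translation by $(\ell,q)$ preserves the grid, $U$ and $e$. Hence
\begin{equation}\label{period}
E^{2Kq}=E^0.
\end{equation}
By (a) and uniform convergence, $e^k_m\le-\rho(x_m,t_k)^2+o(1)$. The grid point nearest to $\gamma(t_k)$ shows that $E^k\ge-o(1)$. So $\rho=o(1)$ at every maximum point. Since $\rho$ is continuous, periodic and positive off $\gamma$, the maximum points lie within a distance $o(1)$ of $\gamma$.

\medskip
\noindent{\it Step 3: one time step.}
Choose $m$ with $e^{k+1}_m=E^{k+1}$. Then $x_m=\gamma(t_k)+o(1)$, so $(x_{m\pm1},t_k)\in U$ for small $\Delta$. Subtract (\ref{taylor}) from (\ref{w}), multiply by $\sigma$, and use (c) and the continuity of $A$. This gives
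\begin{equation}\label{step}
D_te^{k+1}_m+\xi D_xe^k_{m+1}\le\sigma\Big\{h_\Delta(c)-h(c)+\frac{\dx}{2\lambda}A(\gamma(t_k),t_k)\Big\}+o(\dx),
\end{equation}
where, by the mean value theorem and (H2), the number $\xi$ lies between
$$H_p(x_m,t_k,c+\bu^k_m)\quad\text{and}\quad H_p(x_m,t_k,D_x\phi^k_{m+1}).$$

The first of these is at most $\lambda_1^{-1}$ in absolute value, by Proposition \ref{stability}(2). Passing to the limit in that bound at the points of $\gamma$, with Lemmas \ref{derivative} and \ref{structure}(2), we also get $|\gamma'|\le\lambda_1^{-1}$. The second number is $\gamma'(t_k)+o(1)$ by (b). Since $\lambda<\lambda_1$, we have $|\lambda\xi|\le1$ for small $\Delta$. The left side of (\ref{step}) is therefore
$$\frac1{\dt}\Big(e^{k+1}_m-\frac{1+\lambda\xi}{2}\,e^k_{m-1}-\frac{1-\lambda\xi}{2}\,e^k_{m+1}\Big)\ge\frac{E^{k+1}-E^k}{\dt}.$$

\medskip
\noindent{\it Step 4: one period.}
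Multiply (\ref{step}) by $\dt$ and sum over $0\le k<2Kq$. By (b), the Riemann sum $\sum_kA(\gamma(t_k),t_k)\dt$ tends to $\Gamma^i$. With (\ref{period}) we obtain
$$0\le\sigma\Big\{q\big(h_\Delta(c)-h(c)\big)+\frac{\dx}{2\lambda}\Gamma^i\Big\}+o(\dx)
=\frac{\dx}{2\lambda}\big\{\sigma(\Gamma^i-\Lambda_\Delta)+o(1)\big\}.$$
This is (1) for $\sigma=1$ and (2) for $\sigma=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{stability}(3), every sequence $\Delta\to0$ has a subsequence along which the normalized $\bv_\Delta$ converge uniformly to a solution $\bv$ with $\bv(\gamma_{i^\ast}(0),0)=0$. By Proposition \ref{peierls}(1), $\bv$ has transition points at some orbit. For any such orbit $\gamma_j$, Proposition \ref{key} gives
$$\Gamma^j\le\liminf\Lambda_\Delta\le\limsup\Lambda_\Delta\le\Gamma^{i^\ast}.$$
By (A3), $j=i^\ast$, and so $\Lambda_\Delta\to\Gamma^{i^\ast}$. Thus $\bv$ has transition points at $\gamma_{i^\ast}$ and at no other orbit, and Proposition \ref{peierls}(2) gives $\bv=\bv^\ast$.

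These limits do not depend on the subsequence, which proves (1) and (3). The convergence in (2) follows from Lemma \ref{derivative}. We have just seen that $\bu^\ast$ has the stated geometric property, and Proposition \ref{peierls}(2) shows that no other solution has it.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla and H. S\'anchez-Morgado, Physical solutions of the Hamilton-Jacobi equation, Discrete Contin. Dyn. Syst. Ser. B {\bf 5} (2005), 513--528.
\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, Asymptotic Anal. {\bf 4} (1991), 271--283.
\bibitem{Bernard} P. Bernard, The asymptotic behaviour of solutions of the forced Burgers equation on the circle, Nonlinearity {\bf 18} (2005), 101--124.
\bibitem{Bernard2} P. Bernard, The dynamics of pseudographs in convex Hamiltonian systems, J. Amer. Math. Soc. {\bf 21} (2008), 615--669.
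\bibitem{Bessi} U. Bessi, Aubry-Mather theory and Hamilton-Jacobi equations, Comm. Math. Phys. {\bf 235} (2003), 495--511.
\bibitem{CS} P. Cannarsa and C. Sinestrari, Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control, Birkh\"auser, 2004.
\bibitem{CIS} G. Contreras, R. Iturriaga and H. S\'anchez-Morgado, Weak solutions of the Hamilton-Jacobi equation for time periodic Lagrangians, arXiv:1307.0287.
\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, Convergence of the solutions of the discounted Hamilton-Jacobi equation, Invent. Math. {\bf 206} (2016), 29--55.
\bibitem{E} W. E, Aubry-Mather theory and periodic solutions of the forced Burgers equation, Comm. Pure Appl. Math. {\bf 52} (1999), 811--828.
\bibitem{Fathi} A. Fathi, Weak KAM Theorem in Lagrangian Dynamics, lecture notes, 2008.
\bibitem{GS} E. Guerra and H. S\'anchez-Morgado, Vanishing viscosity limits for space-time periodic Hamilton-Jacobi equations, arXiv:1206.4716.
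\bibitem{JKM} H. R. Jauslin, H. O. Kreiss and J. Moser, On the forced Burgers equation with periodic boundary conditions, Proc. Sympos. Pure Math. {\bf 65} (1999), 133--153.
\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, Vanishing discount and viscosity selection problems for mechanical Hamilton-Jacobi equations, arXiv:2609.24009.
\bibitem{Soga3} K. Soga, More on stochastic and variational approach to the Lax-Friedrichs scheme, Math. Comp. {\bf 85} (2016), 2161--2193; arXiv:1210.2178.
\bibitem{Soga} K. Soga, Selection problems of $\Z^2$-periodic entropy solutions and viscosity solutions, arXiv:1501.03594. Statements and numbering refer to the version of January 2015.
\end{thebibliography}

\end{document}
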